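# A short proof of stochastic homogenization for ferromagnetic spin energies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alicandro, Cicalese and Ruf proved that surface-scaled Ising energies on a stationary random lattice Γ-converge almost surely to an anisotropic perimeter, whose density is given by an asymptotic cell formula. We give a short proof of the full theorem, including infinite-range interactions and non-ergodic lattices. One application of the Hahn–Banach theorem produces stationary divergence-free flows and matching bounded approximate correctors. The flows give the lower bounds by summation by parts, and the correctors give the upper bounds by taking level sets. The only ergodic theorem used is the additive one, for bounded functions.

## 1. Introduction

### 1.1 The theorem

Let $(\tau_z)_{z\in\mathbb Z^n}$ be a measure-preserving group action on a probability space $(\Omega,\mathcal F,\mathbb P)$, and let $\mathcal I$ be the σ-algebra of invariant events. Let $\mathcal L(\omega)=\{x_i(\omega):i\in\mathbb N\}\subset\mathbb R^n$, with each $x_i$ measurable, be a *stationary admissible lattice*. This means that there are constants $r,R>0$ such that, almost surely,

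- distinct points of $\mathcal L(\omega)$ are at distance at least $r$;
- every ball of radius $R$ meets $\mathcal L(\omega)$;
- $\mathcal L(\tau_z\omega)=\mathcal L(\omega)+z$ for all $z\in\mathbb Z^n$.

Discarding an invariant null set, we assume these properties for every $\omega$. The letters $x,y$ always denote points of $\mathcal L$. The closed Voronoi cell $V(x)$ contains $B_{r/2}(x)$ and is contained in $\overline B_R(x)$. Distinct points $x,y$ are *neighbours* if $\mathcal H^{n-1}(V(x)\cap V(y))>0$.

Let $c_{nn},c_{lr}:\mathbb R^n\to[0,\infty)$ be Borel functions with
$$
C_0^{-1}\le c_{nn}\le C_0,\qquad c_{lr}(a)\le J_{lr}(|a|),\qquad \int_{\mathbb R^n}J_{lr}(|a|)\,|a|\,da<\infty ,
$$
where $J_{lr}:[0,\infty)\to[0,\infty)$ is nonincreasing. Put $c_{xy}=c_{nn}(y-x)$ for neighbours and $c_{xy}=c_{lr}(y-x)$ otherwise. For $u:\mathcal L\to\mathbb R$ and a bounded set $A$, write
$$
\partial_{xy}u=u(y)-u(x),\qquad
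E_\varepsilon(u,A)=\varepsilon^{n-1}\sum_{\varepsilon x,\,\varepsilon y\in A}c_{xy}\,|\partial_{xy}u| .
$$
The sum is over ordered pairs, so replacing $c_{xy}$ by $(c_{xy}+c_{yx})/2$ does not change it. We therefore assume $c_{xy}=c_{yx}$, and we set $c_{xx}=0$.

A *spin configuration* is a map $u:\mathcal L\to\{\pm1\}$. For any $u:\mathcal L\to\mathbb R$, let $I_\varepsilon u$ be the function equal to $u(x)$ on $\varepsilon V(x)$. Given a bounded open Lipschitz set $D$, define $F_\varepsilon$ on $L^1(D)$ by $F_\varepsilon(I_\varepsilon u)=E_\varepsilon(u,D)$ for spin configurations $u$, and $F_\varepsilon=+\infty$ elsewhere.

For a unit vector $\nu$, let $u_\nu(a)=1$ if $a\cdot\nu\ge0$ and $u_\nu(a)=-1$ otherwise. Let $Q$ be a closed unit cube centred at $0$ with a face normal to $\nu$. Let $l(t)$ satisfy $l(t)\to\infty$ and $l(t)/t\to0$ as $t\to\infty$. Set
$$
m_t=\min\bigl\{E_1(u,tQ):\ u:\mathcal L\to\{\pm1\},\ \ u(x)=u_\nu(x)\text{ if }\operatorname{dist}(x,\partial(tQ))\le l(t)\bigr\}.
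$$

**Theorem 1** (Alicandro–Cicalese–Ruf [1, Theorem 5.5]). *There are an event $\Omega_0$ of probability one and a function $\phi_{\rm hom}(\omega,\nu)$ with the following properties.*

**(a)** *For every $\omega\in\Omega_0$ and every $D$, the functionals $F_\varepsilon$ Γ-converge in $L^1(D)$, as $\varepsilon\to0$, to*
$$
F(u)=\begin{cases}\displaystyle\int_{S_u\cap D}\phi_{\rm hom}(\omega,\nu_u)\,d\mathcal H^{n-1}& \text{if } u\in BV(D;\{\pm1\}),\\[1mm] +\infty&\text{otherwise.}\end{cases}
$$

**(b)** *For every $\omega\in\Omega_0$ and all $\nu,Q,l$ as above, $\lim_{t\to\infty}t^{1-n}m_t=\phi_{\rm hom}(\omega,\nu)$.*

**(c)** *If the action is ergodic, $\phi_{\rm hom}$ is almost surely independent of $\omega$.*

Here $S_u$ is the jump set of $u$, and $\nu_u$ is its unit normal pointing towards $\{u=1\}$.

### 1.2 Earlier proofs

Braides and Piatnitski [2] treated ergodic nearest-neighbour interactions in the plane. The proof of Theorem 1 in [1] first establishes Γ-compactness, an integral representation and convergence of boundary value problems. It then truncates the interactions and applies the Akcoglu–Krengel subadditive ergodic theorem on rational hyperplanes. Further arguments handle irrational directions, cubes with moving centres, and removal of the truncation. The same scheme is used for thin films in [3] and for free-discontinuity problems in [4].

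The most direct treatment of the random case that I know is by Bach and Ruf [5], for continuum partition energies. It avoids integral representation. It still uses the subadditive ergodic theorem, measurability of minimum values, the moving-centre argument, blow-up, the fundamental estimate and polyhedral approximation.

For *periodic* two-phase media, the coarea formula is known to turn the surface problem into a convex bulk problem. See Chambolle–Thouroude [6] and Chambolle–Giacomini–Lussardi [7]. Periodic calibrations are used in [8]. Chambolle and Kreutz [9] derive primal and dual cell formulas for periodic lattices, taking the Γ-convergence from earlier work, including [1].

### 1.3 What is new

The new contribution is the proof. We construct the surface tension by convex duality on the probability space and verify the two Γ-convergence inequalities directly. The cell formula is then a deterministic consequence.

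None of the steps listed above for [1] and [5] is needed. Flows and correctors are defined on the whole lattice, and only their volume averages enter the argument. Consequently the position and direction of an interface require no separate probabilistic treatment.

The proof also gives the random counterpart of the formulas in [9]. In the ergodic case, with $U=[0,1)^n$,
$$
\tfrac12\phi_{\rm hom}(\nu)
=\inf_\psi\,\mathbb E\sum_{x\in U}\sum_y c_{xy}\,\bigl|\nu\cdot(y-x)+\partial_{xy}\psi\bigr|
=\max_\sigma\,\mathbb E\sum_{x\in U}\sum_y\sigma_{xy}\;\nu\cdot(y-x).
\tag{1}
$$
Here $\psi$ ranges over bounded stationary functions, and $\sigma$ over stationary divergence-free flows with $|\sigma_{xy}|\le c_{xy}$.

The ingredients have classical origins. Thresholding is used as in [6, 7, 9]. Duality between stationary gradients and divergence-free fields is standard in bulk homogenization, as is Murat and Tartar's use of oscillating test fields; see [10]. Bounding cuts from below by flows is the easy half of the Ford–Fulkerson theorem. Lemma 4 is a case of the mass-transport principle [11, Chapter 8].

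### 1.4 Results used without proof

We use no result of [1]–[9]. Apart from basic measure theory and lower semicontinuity of the total variation, we use the following textbook facts.

**(HB)** *Hahn–Banach.* Let $\mu$ be a finite measure, $N\subset L^1(\mu)$ a linear subspace and $\xi\in L^1(\mu)$. There is a measurable $s$ with $|s|\le1$ such that $\int s\,(\xi+g)\,d\mu=\operatorname{dist}(\xi,N)$ for all $g\in N$.

**(ET)** *The additive ergodic theorem for rectangles* (Dunford, Zygmund; see [12, §6.1]). If $G$ is bounded and measurable, the averages of $G\circ\tau_z$ over $z\in\prod_i\{0,\dots,N_i-1\}$ converge almost surely to $\mathbb E[G\mid\mathcal I]$ as $\min_iN_i\to\infty$.

**(BV)** If $u\in BV(D;\{\pm1\})$, its derivative is $\mathrm Du=2\nu_u\,\mathcal H^{n-1}|_{S_u}$ [13, Theorems 3.59 and 3.61]. If $D$ is bounded and Lipschitz, every $u\in BV(D)$ has a compactly supported extension $\tilde u\in BV(\mathbb R^n)$ with $|\mathrm D\tilde u|(\partial D)=0$ [13, Definition 3.20 and Proposition 3.21].

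## 2. Elementary estimates

Constants $C$ depend only on $n,r,R,C_0,J_{lr}$. Further dependence is shown by subscripts. For a function $g$ on $\mathbb R^n$, put $g^\varepsilon(x)=g(\varepsilon x)$.

Neighbours are at distance at most $2R$. Hence $c_{xy}\le J(|y-x|)$, where $J=J_{lr}+C_0\mathbf 1_{[0,2R]}$. If $y\ne x$ and $a\in B_{r/2}(y)$, then $\frac12|y-x|\le|a-x|\le2|y-x|$. These balls are disjoint, so for every $\rho\ge0$,
$$
\sum_{y:\,|y-x|\ge\rho}c_{xy}\le T(\rho):=\frac1{|B_{r/2}|}\int_{|a|\ge\rho/2}J(|a|/2)\,da .
\tag{2}
$$
The function $T$ is bounded and nonincreasing, and $M:=\int_0^\infty T<\infty$ by Fubini's theorem. In particular $\sum_{k\ge0}T(k)<\infty$. Integrating (2) gives
$$
\sum_yc_{xy}|y-x|\le M.
\tag{3}
$$

For $g\in C_c^\infty(\mathbb R^n)$, the fundamental theorem of calculus gives
$$
\bigl|\varepsilon^{-1}\partial_{xy}g^\varepsilon-\nabla g(\varepsilon x)\cdot(y-x)\bigr|\le C_g\int_0^{|y-x|}\min(1,\varepsilon\rho)\,d\rho .
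$$
By (2) and dominated convergence, as $\varepsilon\to0$,
$$
\sup_x\sum_yc_{xy}\bigl|\varepsilon^{-1}\partial_{xy}g^\varepsilon-\nabla g(\varepsilon x)\cdot(y-x)\bigr|
\le C_g\int_0^\infty\min(1,\varepsilon\rho)\,T(\rho)\,d\rho\longrightarrow0 .
\tag{4}
$$

Let $K\subset D$ be compact. Since $V(x)\supset B_{r/2}(x)$, for small $\varepsilon$ and every $w:\mathcal L\to\mathbb R$ we have
$$
\varepsilon^n\sum_{\varepsilon x\in K}|w(x)|\le C\,\|I_\varepsilon w\|_{L^1(D)} .
\tag{5}
$$

**Lemma 2 (thresholding).** *Let $v:\mathcal L\to\mathbb R$, let $A$ be bounded, and let $0<\alpha\le1$. Let $[v]_s$ be the spin configuration equal to $1$ exactly where $v>s$. Then for some $s\in(-\alpha,\alpha)$,*
$$
E_\varepsilon([v]_s,A)\le\alpha^{-1}E_\varepsilon(v,A).
$$

*Proof.* We have $\int_{\mathbb R}|\partial_{xy}[v]_s|\,ds=2|\partial_{xy}v|$. So the average of $E_\varepsilon([v]_s,A)$ over $s\in(-\alpha,\alpha)$ is at most $\alpha^{-1}E_\varepsilon(v,A)$. ∎

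## 3. Flows and correctors

This section contains all the probability in the proof.

A *site field* is a jointly measurable function $f(\omega,x)$, defined for $x\in\mathcal L(\omega)$, such that $f(\tau_z\omega,x+z)=f(\omega,x)$ for all $z\in\mathbb Z^n$. A *bond field* $g_{xy}(\omega)$ is defined in the same way, with both points shifted.

The weights $c_{xy}$ form a bond field. To check measurability, let $\pi$ be the orthogonal projection onto the bisecting hyperplane of $x$ and $y$. These points are neighbours exactly when
$$
\{a\in\mathbb R^n:\ |\pi a-x|\le|\pi a-x_i(\omega)|\ \text{ for all }i\}
$$
has positive Lebesgue measure. This is a measurable condition by Fubini's theorem.

The *mean* of a bounded site field is the random variable
$$
\langle f\rangle=\mathbb E\Bigl[\sum_{x\in U}f(x)\Bigm|\mathcal I\Bigr],\qquad U=[0,1)^n .
$$

**Lemma 3.** *Let $f$ be a bounded site field. Almost surely, for every compactly supported Riemann integrable $g$,*
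$$
\varepsilon^n\sum_xg(\varepsilon x)f(x)\longrightarrow\langle f\rangle\int g .
$$

*Proof.* We may assume $f\ge0$. The variable $G=\sum_{x\in U}f(x)$ is bounded, and $\sum_{x\in U+z}f(x)=G\circ\tau_{-z}$. Apply (ET) in each of the $2^n$ orthants. On one event of probability one, this proves the claim for indicators of all coordinate boxes with a vertex at $0$, since unit cells meeting the boundary of the dilated box contribute $O(\varepsilon)$. Inclusion–exclusion gives all coordinate boxes. Squeezing $g$ between step functions gives the general case. ∎

**Lemma 4.** *Let $g$ be a bond field with $|g_{xy}|$ bounded by a constant times $c_{xy}(1+|y-x|)$. Then $\langle\sum_yg_{xy}\rangle=\langle\sum_yg_{yx}\rangle$ almost surely.*

*Proof.* Put $G_{z,z'}=\sum_{x\in U+z,\ y\in U+z'}g_{xy}$. Then $G_{0,z}\circ\tau_z=G_{-z,0}$, so $G_{0,z}$ and $G_{-z,0}$ have the same conditional expectation given $\mathcal I$. Sum over $z\in\mathbb Z^n$. The sums converge absolutely by (2) and (3). ∎

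Let $\sigma$ be a bond field with $\sigma_{xy}=-\sigma_{yx}$ and $|\sigma_{xy}|\le c_{xy}$. Put
$$
\operatorname{div}\sigma(x)=\sum_y\sigma_{xy},\qquad j_\sigma(x)=\sum_y\sigma_{xy}\,(y-x),\qquad q_\sigma=\langle j_\sigma\rangle .
$$
We call $\sigma$ a *flow* if, almost surely, $\operatorname{div}\sigma$ vanishes identically. For $p\in\mathbb R^n$ and a bounded site field $\psi$, put
$$
e_{p,\psi}(x)=\sum_yc_{xy}\,\bigl|p\cdot(y-x)+\partial_{xy}\psi\bigr| .
$$
By (2) and (3), the site fields $\operatorname{div}\sigma$, $j_\sigma$ and $e_{p,\psi}$ are bounded, and $|q_\sigma|\le C$.

**Proposition 5 (duality).** *Let $p\in\mathbb R^n$.*

(i) *For every flow $\sigma$ and every bounded site field $\psi$, we have $p\cdot q_\sigma\le\langle e_{p,\psi}\rangle$ almost surely.*

(ii) *There are a flow $\sigma^p$ and bounded site fields $\psi^p_k$, $k\in\mathbb N$, such that $p\cdot q_{\sigma^p}=\inf_k\langle e_{p,\psi_k^p}\rangle$ almost surely.*

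*Proof.* For any antisymmetric bond field $\sigma$ with $|\sigma|\le c$, Lemma 4 gives $\langle\sum_y\sigma_{xy}\psi(y)\rangle=-\langle\psi\operatorname{div}\sigma\rangle$. Hence
$$
\Bigl\langle\sum_y\sigma_{xy}\bigl(p\cdot(y-x)+\partial_{xy}\psi\bigr)\Bigr\rangle
=p\cdot q_\sigma-2\langle\psi\operatorname{div}\sigma\rangle .
\tag{6}
$$
The left side is at most $\langle e_{p,\psi}\rangle$. This proves (i).

For (ii), consider the set $X=\{(\omega,x,y):x,y\in\mathcal L(\omega),\ x\in U\}$ with the finite measure $\mu$ given by
$$
\int g\,d\mu=\mathbb E\sum_{x\in U}\sum_yc_{xy}\,g_{xy}.
$$
In $L^1(\mu)$, the distance from $\xi_{xy}=p\cdot(y-x)$ to the subspace $\{\partial\psi:\psi\text{ a bounded site field}\}$ is
$$
d=\inf_\psi\mathbb E\langle e_{p,\psi}\rangle .
$$
By (HB) there is an $s$ with $|s|\le1$ and $\int s\,(\xi+\partial\psi)\,d\mu=d$ for all $\psi$. Extend $s$ to a bond field by setting $s_{xy}(\omega)=s_{x-z,y-z}(\tau_{-z}\omega)$ for $x\in U+z$, and define
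$$
\sigma_{xy}=\tfrac12c_{xy}(s_{xy}-s_{yx}).
$$
Since $c$ is symmetric and $\xi+\partial\psi$ is antisymmetric, Lemma 4 shows that the expectation of the left side of (6) equals $\int s\,(\xi+\partial\psi)\,d\mu$. Thus
$$
\mathbb E[p\cdot q_\sigma]-2\,\mathbb E\langle\psi\operatorname{div}\sigma\rangle=d\qquad\text{for every bounded site field }\psi .
$$
Taking $\psi=0$ gives $\mathbb E[p\cdot q_\sigma]=d$. Taking $\psi=\operatorname{div}\sigma$ then gives $\mathbb E\langle(\operatorname{div}\sigma)^2\rangle=0$. So almost surely $\operatorname{div}\sigma$ vanishes in $U$, and by stationarity it vanishes everywhere. Hence $\sigma^p:=\sigma$ is a flow.

Choose $\psi_k^p$ with $\mathbb E\langle e_{p,\psi^p_k}\rangle\to d$. The variable $\inf_k\langle e_{p,\psi^p_k}\rangle-p\cdot q_{\sigma^p}$ is nonnegative by (i) and has expectation at most $0$. It therefore vanishes almost surely. ∎

**The surface tension.** Let $\Sigma=\{\pm\sigma^p:p\in\mathbb Q^n\}$, a countable set of flows. Define
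$$
\varphi(p)=\sup_{\sigma\in\Sigma}\,p\cdot q_\sigma\quad(p\in\mathbb R^n),\qquad\quad \phi_{\rm hom}=2\varphi .
\tag{7}
$$
Each $q_\sigma$ is $\mathcal I$-measurable, so it is almost surely constant in the ergodic case. This gives Theorem 1(c).

Let $\Omega_0$ be an event of probability one on which the following countably many statements hold, for all $\sigma\in\Sigma$, $p\in\mathbb Q^n$ and $k\in\mathbb N$:

- $\operatorname{div}\sigma\equiv0$ and $|q_\sigma|\le C$;
- the relations of Proposition 5 hold for $\sigma$, $\sigma^p$ and $\psi^p_k$;
- the conclusion of Lemma 3 holds for $j_\sigma$ and $e_{p,\psi^p_k}$.

On $\Omega_0$, the function $\varphi$ is a $C$-Lipschitz seminorm and
$$
\varphi(p)=\inf_k\,\langle e_{p,\psi^p_k}\rangle\qquad\text{for all }p\in\mathbb Q^n .
\tag{8}
$$
By (BV), $F(u)=\int_D\varphi(\nu_u)\,d|\mathrm Du|$ for $u\in BV(D;\{\pm1\})$.

**In Sections 4–6 we fix $\omega\in\Omega_0$.**

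## 4. The lower bound

For $\sigma\in\Sigma$, $u:\mathcal L\to\mathbb R$ and a compactly supported $\theta:\mathbb R^n\to[0,1]$, define the localized flux
$$
\Pi^\sigma_\varepsilon(u,\theta)=\varepsilon^{n-1}\sum_{x,y}\theta(\varepsilon x)\,\theta(\varepsilon y)\,\sigma_{xy}\,\partial_{xy}u .
$$
By antisymmetry, this equals $-2\varepsilon^{n-1}\sum_xu(x)\theta(\varepsilon x)\sum_y\sigma_{xy}\theta(\varepsilon y)$. Since $\operatorname{div}\sigma=0$, we obtain
$$
\Pi^\sigma_\varepsilon(u,\theta)=-2\varepsilon^{n-1}\sum_xu(x)\,\theta(\varepsilon x)\sum_y\sigma_{xy}\,\partial_{xy}\theta^\varepsilon .
\tag{9}
$$

**Lemma 6.** *Let $u_\varepsilon$ be spin configurations with $I_\varepsilon u_\varepsilon\to u\in BV(D)$ in $L^1(D)$, and let $\theta\in C_c^\infty(D;[0,1])$. Then*
$$
\Pi_\varepsilon^\sigma(u_\varepsilon,\theta)\longrightarrow\int_D\theta^2\,q_\sigma\cdot d\mathrm Du .
$$

*Proof.* Only $O(\varepsilon^{-n})$ points $x$ contribute to (9). So (4) gives
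$$
\Pi^\sigma_\varepsilon(u_\varepsilon,\theta)=-\varepsilon^n\sum_xu_\varepsilon(x)\,\nabla(\theta^2)(\varepsilon x)\cdot j_\sigma(x)+o(1).
$$
Let $h\in C_c(\mathbb R^n)$, and replace $u_\varepsilon$ by $h^\varepsilon$ on the right. By (5) and $|j_\sigma|\le M$, the error is at most $C_\theta\|u-h\|_{L^1(D)}+o(1)$. By Lemma 3, the new expression converges to $-\int h\,q_\sigma\cdot\nabla(\theta^2)$. Letting $h\to u$ in $L^1(D)$ shows that the flux converges to $-\int u\,q_\sigma\cdot\nabla(\theta^2)$, which is the claimed limit. ∎

**Proof of the liminf inequality.** Let $u_\varepsilon$ be spin configurations with $I_\varepsilon u_\varepsilon\to u$ in $L^1(D)$ along a sequence $\varepsilon\to0$. Passing to a subsequence, we may assume that $E_\varepsilon(u_\varepsilon,D)\to\Lambda<\infty$. We must show that $F(u)\le\Lambda$.

The function $I_\varepsilon u_\varepsilon$ jumps only across faces shared by neighbours. Each face has area at most $C\varepsilon^{n-1}$, and its bond has weight at least $C_0^{-1}$. Hence, for open $A\Subset D$ and small $\varepsilon$,
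$$
|\mathrm DI_\varepsilon u_\varepsilon|(A)\le C\,E_\varepsilon(u_\varepsilon,D).
$$
By lower semicontinuity, $|\mathrm Du|(A)\le C\Lambda$ for all such $A$. Thus $u\in BV(D;\{\pm1\})$.

Take $\sigma_1,\dots,\sigma_m\in\Sigma$. Partition $D$ into Borel sets $A_i$ such that $q_{\sigma_i}\cdot\nu_u=\max_{k\le m}q_{\sigma_k}\cdot\nu_u$ holds $|\mathrm Du|$-almost everywhere on $A_i$. Choose compact sets $K_i\subset A_i$, and functions $\theta_i\in C_c^\infty(D;[0,1])$ with disjoint supports and $\theta_i=1$ on $K_i$.

We have $|\sigma_i|\le c$ and $\sum_i\theta_i(a)\theta_i(b)\le\mathbf 1_D(a)\mathbf 1_D(b)$. Therefore $E_\varepsilon(u_\varepsilon,D)\ge\sum_i\Pi^{\sigma_i}_\varepsilon(u_\varepsilon,\theta_i)$, and Lemma 6 gives
$$
\Lambda\ge\sum_{i}\int_D\theta_i^2\;q_{\sigma_i}\cdot\nu_u\,d|\mathrm Du| .
$$
Let $\theta_i\to\mathbf 1_{K_i}$ pointwise, and then let $|\mathrm Du|(A_i\setminus K_i)\to0$. We obtain
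$$
\Lambda\ge\int_D\max_{i\le m}\,q_{\sigma_i}\cdot\nu_u\;d|\mathrm Du| .
$$
Exhausting $\Sigma$ and using (7) gives $\Lambda\ge F(u)$. ∎

## 5. The upper bound

Let $u\in BV(D;\{\pm1\})$ and $0<\delta<1$. We smooth $u$, add correctors, and take a level set.

**Smoothing.** Let $\tilde u$ be the extension from (BV), and write $\mathrm D\tilde u=\tilde\nu\,|\mathrm D\tilde u|$. Let $v\in C_c^\infty(\mathbb R^n)$ be the mollification of $\tilde u$ at scale $\eta$. Since $\varphi$ is a seminorm, Jensen's inequality gives
$$
\int_D\varphi(\nabla v)\le\int_{D+B_\eta}\varphi(\tilde\nu)\,d|\mathrm D\tilde u| .
$$
The right side tends to $F(u)$ as $\eta\to0$, because $|\mathrm D\tilde u|(\partial D)=0$. Fix $\eta$ so small that
$$
\|v-u\|_{L^1(D)}\le\delta^2,\qquad\int_D\varphi(\nabla v)\le F(u)+\delta .
$$

**Adding correctors.** Choose finitely many nonnegative $\theta_i\in C_c^\infty(\mathbb R^n)$ and vectors $p_i\in\mathbb Q^n$ such that $\sum_i\theta_i=1$ on $\overline D$ and $|\nabla v-p_i|\le\delta$ on $\operatorname{supp}\theta_i$. By (8), we can choose $\psi_i$ among the $\psi_k^{p_i}$ with $\langle e_{p_i,\psi_i}\rangle\le\varphi(p_i)+\delta$. Define
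$$
v_\varepsilon(x)=v(\varepsilon x)+\varepsilon\sum_i\theta_i(\varepsilon x)\,\psi_i(x).
$$
The $\psi_i$ are bounded, so $I_\varepsilon v_\varepsilon\to v$ uniformly. For $\varepsilon x\in D$ and any $y$,
$$
\begin{aligned}
\varepsilon^{-1}\partial_{xy}v_\varepsilon
={}&\sum_i\theta_i(\varepsilon x)\bigl(p_i\cdot(y-x)+\partial_{xy}\psi_i\bigr)
+\sum_i\theta_i(\varepsilon x)\bigl(\nabla v(\varepsilon x)-p_i\bigr)\cdot(y-x)\\
&+\bigl(\varepsilon^{-1}\partial_{xy}v^\varepsilon-\nabla v(\varepsilon x)\cdot(y-x)\bigr)
+\sum_i\psi_i(y)\,\partial_{xy}\theta_i^\varepsilon .
\end{aligned}
$$
Take absolute values, multiply by $c_{xy}$ and sum over $y$. Uniformly in $x$, the second term contributes at most $M\delta$ by (3), the third contributes $o(1)$ by (4), and the fourth contributes $O(\varepsilon)$ by (3). Summing over $x$ gives
$$
E_\varepsilon(v_\varepsilon,D)\le\sum_i\varepsilon^n\sum_{\varepsilon x\in D}\theta_i(\varepsilon x)\,e_{p_i,\psi_i}(x)+C_D\,\delta+o(1).
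$$
Each $\theta_i\mathbf 1_D$ is Riemann integrable, since $|\partial D|=0$. Lemma 3 and the Lipschitz bound on $\varphi$ now yield
$$
\limsup_{\varepsilon\to0}E_\varepsilon(v_\varepsilon,D)
\le\sum_i\bigl(\varphi(p_i)+\delta\bigr)\int_D\theta_i+C_D\,\delta
\le F(u)+C_D'\,\delta .
$$

**Thresholding.** Let $u_\varepsilon=[v_\varepsilon]_{s_\varepsilon}$ be given by Lemma 2 with $\alpha=1-\delta$ and $A=D$. Since $u=\pm1$ and $|s_\varepsilon|<1-\delta$, we have $|I_\varepsilon v_\varepsilon-u|\ge\delta$ wherever $I_\varepsilon u_\varepsilon\ne u$. Hence
$$
\limsup_{\varepsilon\to0}\|I_\varepsilon u_\varepsilon-u\|_{L^1(D)}\le\frac2\delta\,\|v-u\|_{L^1(D)}\le2\delta,
\qquad
\limsup_{\varepsilon\to0}E_\varepsilon(u_\varepsilon,D)\le\frac{F(u)+C_D'\,\delta}{1-\delta}.
$$
Letting $\delta\to0$ sufficiently slowly with $\varepsilon$ gives spin configurations $u_\varepsilon$ with $I_\varepsilon u_\varepsilon\to u$ in $L^1(D)$ and $\limsup_{\varepsilon\to0} E_\varepsilon(u_\varepsilon,D)\le F(u)$. Together with Section 4, this proves Theorem 1(a). ∎

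## 6. The cell formula

Fix $\nu,Q,l$ and put $\varepsilon=1/t$, with $t\ge1$. Then $t^{1-n}E_1(u,tQ)=E_\varepsilon(u,Q)$. We also regard $u_\nu$ as a spin configuration, so that $I_\varepsilon u_\nu\to u_\nu$ locally in $L^1$.

Fix $0<\delta<1$ and $\theta\in C_c^\infty(\operatorname{int}Q;[0,1])$ with $\theta=1$ on $(1-\delta)Q$. Put $W=Q\setminus(1-\delta)Q$. We first show that the flat interface costs little in $W$:
$$
b_\varepsilon:=\varepsilon^{n-1}\sum_{\varepsilon x\in W}\sum_yc_{xy}\,|\partial_{xy}u_\nu|
\qquad\text{satisfies}\qquad\limsup_{\varepsilon\to0}b_\varepsilon\le C\delta .
\tag{10}
$$
Let $N_\varepsilon(k)$ be the number of points $x\in tW$ with $k\le|x\cdot\nu|<k+1$. If $\partial_{xy}u_\nu\ne0$, then $|y-x|\ge|x\cdot\nu|$. So (2) gives
$$
b_\varepsilon\le2\sum_{k\ge0}T(k)\,\varepsilon^{n-1}N_\varepsilon(k).
$$
Counting the disjoint balls $B_{r/2}(x)$ shows that $\varepsilon^{n-1}N_\varepsilon(k)\le C$ for all $k$. For each fixed $k$, it also shows that
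$$
\limsup_{\varepsilon\to0}\varepsilon^{n-1}N_\varepsilon(k)\le C\,\mathcal H^{n-1}(W\cap\nu^\perp)\le C\delta .
$$
Since $\sum_kT(k)<\infty$, (10) follows.

**Upper bound.** Apply Section 5 to $u_\nu$ on $D=(1+\delta)\operatorname{int}Q$. This gives spin configurations $w_\varepsilon$ with $I_\varepsilon w_\varepsilon\to u_\nu$ in $L^1(D)$ and
$$
\limsup_{\varepsilon\to0} E_\varepsilon(w_\varepsilon,Q)\le(1+\delta)^{n-1}\phi_{\rm hom}(\nu).
$$
Put $v_\varepsilon=\theta^\varepsilon w_\varepsilon+(1-\theta^\varepsilon)u_\nu$. Then
$$
\partial_{xy}v_\varepsilon=\theta(\varepsilon x)\,\partial_{xy}w_\varepsilon+\bigl(1-\theta(\varepsilon x)\bigr)\,\partial_{xy}u_\nu+(w_\varepsilon-u_\nu)(y)\,\partial_{xy}\theta^\varepsilon .
$$
By (3) and the symmetry of $c$,
$$
E_\varepsilon(v_\varepsilon,Q)\le E_\varepsilon(w_\varepsilon,Q)+b_\varepsilon+M\|\nabla\theta\|_\infty\;\varepsilon^n\sum_{\varepsilon y\in Q}|w_\varepsilon(y)-u_\nu(y)| .
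$$
The last term tends to $0$ by (5).

Since $l(t)/t\to0$, for large $t$ we have $v_\varepsilon=u_\nu$ within distance $l(t)$ of $\partial(tQ)$. The same is then true of $[v_\varepsilon]_s$ for every $s\in(-1,1)$. Lemma 2 with $\alpha=1$ therefore gives $t^{1-n}m_t\le E_\varepsilon(v_\varepsilon,Q)$. Letting $t\to\infty$ and then $\delta\to0$, we obtain
$$
\limsup_{t\to\infty}t^{1-n}m_t\le\phi_{\rm hom}(\nu).
$$

**Lower bound.** Let $u$ be a minimizer for $m_t$ and let $\sigma\in\Sigma$. Since $|\sigma|\le c$,
$$
t^{1-n}m_t\ \ge\ \Pi^\sigma_\varepsilon(u,\mathbf 1_Q)=\Pi^\sigma_\varepsilon(u-u_\nu,\mathbf 1_Q)+\Pi^\sigma_\varepsilon(u_\nu,\mathbf 1_Q).
$$

Consider the first term on the right, and write $d(x)=\operatorname{dist}(x,\partial(tQ))$. By (9), only pairs with $x\in tQ$, $d(x)>l(t)$ and $y\notin tQ$ contribute. Such pairs satisfy $|y-x|\ge d(x)$. Each layer $\{x\in tQ:k\le d(x)<k+1\}$ contains at most $Ct^{n-1}$ points. Hence, by (2) and because $l(t)\to\infty$,
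$$
\bigl|\Pi^\sigma_\varepsilon(u-u_\nu,\mathbf 1_Q)\bigr|\le4\varepsilon^{n-1}\sum_{x\in tQ,\ d(x)>l(t)}T(d(x))\le C\sum_{k\ge\lfloor l(t)\rfloor}T(k)\longrightarrow0 .
$$

In the second term, replacing $\mathbf 1_Q$ by $\theta$ affects only bonds with an endpoint in $tW$. So it changes the value by at most $2b_\varepsilon$. By Lemma 6,
$$
\Pi^\sigma_\varepsilon(u_\nu,\theta)\longrightarrow2\,q_\sigma\cdot\nu\int_{\nu^\perp}\theta^2\,d\mathcal H^{n-1}\ \ge\ 2\,q_\sigma\cdot\nu-C\delta .
$$
Using (10) and letting $\delta\to0$, we get $\liminf_{t\to\infty}t^{1-n}m_t\ge2\,q_\sigma\cdot\nu$. Taking the supremum over $\sigma\in\Sigma$ gives
$$
\liminf_{t\to\infty}t^{1-n}m_t\ge\phi_{\rm hom}(\nu).
$$
This proves (b) and completes the proof of Theorem 1. ∎

## 7. Complements

**Proof of formula (1).** Let $\sigma$ be any flow. By Proposition 5(i) and (8), almost surely $p\cdot q_\sigma\le\varphi(p)$ for all rational $p$, and hence for all $p$ by continuity. For any real $p$ and any bounded site field $\psi$, Proposition 5(i) and (7) give $\varphi(p)\le\langle e_{p,\psi}\rangle$ almost surely. Combining these bounds with Proposition 5(ii) gives, for each $p\in\mathbb R^n$,
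$$
p\cdot q_{\sigma^p}=\varphi(p)=\inf_k\,\langle e_{p,\psi_k^p}\rangle\qquad\text{almost surely.}
$$
In the ergodic case the means are expectations, and (1) follows. ∎

**Scope.** The proof uses only three properties of the weights:

- they form a nonnegative symmetric bond field;
- their tails are bounded as in (2) by some bounded, nonincreasing, integrable $T$;
- they are bounded below by a positive constant on neighbours.

It therefore also covers the stationary random couplings on $\mathbb Z^n$ of [1, Remark 5.6]. It relies on thresholding, so it does not address the general multi-body energies of [1, §6.3] or the multiphase energies of [3, 5]. The compactness theorem for non-stationary lattices [1, Theorem 3.2] is neither used nor reproved.

## References

1. R. Alicandro, M. Cicalese, M. Ruf, *Domain formation in magnetic polymer composites: an approach via stochastic homogenization*, Arch. Ration. Mech. Anal. 218 (2015), 945–984; arXiv:1411.4463.
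2. A. Braides, A. Piatnitski, *Homogenization of surface and length energies for spin systems*, J. Funct. Anal. 264 (2013), 1296–1328.
3. A. Braides, M. Cicalese, M. Ruf, *Continuum limit and stochastic homogenization of discrete ferromagnetic thin films*, Anal. PDE 11 (2018), 499–553; arXiv:1612.02775.
4. F. Cagnetti, G. Dal Maso, L. Scardia, C. I. Zeppieri, *Stochastic homogenisation of free-discontinuity problems*, Arch. Ration. Mech. Anal. 233 (2019), 935–974.
5. A. Bach, M. Ruf, *Stochastic homogenization of functionals defined on finite partitions*, arXiv:2303.14024.
6. A. Chambolle, G. Thouroude, *Homogenization of interfacial energies and construction of plane-like minimizers in periodic media through a cell problem*, Netw. Heterog. Media 4 (2009), 127–152.
7. A. Chambolle, A. Giacomini, L. Lussardi, *Continuous limits of discrete perimeters*, ESAIM Math. Model. Numer. Anal. 44 (2010), 207–230.
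8. A. Chambolle, M. Goldman, M. Novaga, *Plane-like minimizers and differentiability of the stable norm*, J. Geom. Anal. 24 (2014), 1447–1489.
9. A. Chambolle, L. Kreutz, *Crystallinity of the homogenized energy density of periodic lattice systems*, Multiscale Model. Simul. 21 (2023); arXiv:2106.08111.
10. V. V. Jikov, S. M. Kozlov, O. A. Oleinik, *Homogenization of Differential Operators and Integral Functionals*, Springer, 1994.
11. R. Lyons, Y. Peres, *Probability on Trees and Networks*, Cambridge University Press, 2016.
12. U. Krengel, *Ergodic Theorems*, de Gruyter, 1985.
13. L. Ambrosio, N. Fusco, D. Pallara, *Functions of Bounded Variation and Free Discontinuity Problems*, Oxford University Press, 2000.
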